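\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bv}{\bm{v}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bh}{\bm{h}}
\newcommand{\by}{\bm{y}}
\newcommand{\be}{\bm{e}}
\newcommand{\wR}{\widetilde{R}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ai}{Ai}

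\title[A short proof of the decorrelation transition]{A short proof of the decorrelation transition in the Wigner minor process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The top eigenvalue and eigenvector of an $N\times N$ Wigner matrix stay close to those of its $(N-k)\times(N-k)$ corner if $k\ll N^{2/3}$, and decouple from them if $k\gg N^{2/3}$. For $k\sim N^{2/3}$ the joint edge statistics are universal. This decorrelation transition is due to Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev. We give a short proof in all three regimes, based on the ordinary local semicircle law and the Schur complement formula. It uses no multi-resolvent local law, no Dyson Brownian motion and no prior level repulsion estimate. It also improves the supercritical bound on the squared overlap from $N^{2/3}/k$ to $(N^{2/3}/k)^2$.
\end{abstract}

\maketitle

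\section{Introduction}

The largest eigenvalue of a single Wigner matrix has Tracy--Widom fluctuations, and this can be proved by comparing resolvents with the Gaussian case \cite{EYY}. It is harder to decide when the largest eigenvalues of two dependent matrices fluctuate independently. For a Wigner matrix and one of its minors, Bao, Cipolloni, Erd\H{o}s, Henheik and Kolupaiev \cite{BCEHK} answered this question using local laws for products of resolvents and coupled Dyson Brownian motions. We show that estimates on a single resolvent suffice.

\subsection{Model and results}
Let $H$ be an $N\times N$ Wigner matrix and $H^{(n)}$ its $n\times n$ corner, with top eigenvalue $\lambda_1^{(n)}$ and top eigenvector $\bw_1^{(n)}$. The spectra of all the $H^{(n)}$ form the \emph{Wigner minor process}. The \emph{decorrelation transition} consists of three statements about the levels $N$ and $N-k$.
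\begin{itemize}
\item[(i)] If $k\gg N^{2/3}$, the two top eigenvalues are asymptotically independent and the two top eigenvectors are nearly orthogonal (Theorem~\ref{thm:super}).
\item[(ii)] If $k\sim N^{2/3}$, the joint edge correlation function has the same limit as for GUE (Theorem~\ref{thm:crit}).
\item[(iii)] If $1\ll k\ll N^{2/3}$, the difference of the top eigenvalues is Gaussian on the scale $\sqrt k/N$, and the top eigenvectors are nearly parallel (Theorem~\ref{thm:sub}).
\end{itemize}

\subsection{Related works}

\subsubsection{Gaussian minor processes}
The GUE minor process is determinantal \cite{JN}. Forrester and Nagao \cite{FN} found the scale $k\sim N^{2/3}$ and the limiting kernel, and Paquette and Zeitouni \cite{PZ} proved decorrelation estimates for tail events. Recently Bao and Xu \cite{BX} proved eigenvalue decorrelation for the Gaussian $\beta$-corners process without Dyson Brownian motion. They couple two copies of the process and prove a contraction estimate, using its explicit Gamma and Dirichlet transitions. Overlaps between the eigenvectors of a Gaussian matrix and of a minor are studied in \cite{AA}.

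\subsubsection{Wigner minor processes}
For fixed $k$, see \cite{Huang} for eigenvalues and \cite{BDA} for eigenvectors. Sodin \cite{Sodin} obtained a universal edge limit for corners of Wigner matrices by the moment method, under stronger assumptions on the entries.

The closest work is \cite{BCEHK}. There the supercritical overlap is bounded by a two-resolvent local law for deformed Wigner matrices at the edge, which also calls for an analysis of a matrix Dyson equation. Independence is then deduced from the relaxation of two weakly correlated Dyson Brownian motions. In the subcritical regime, a known level repulsion estimate (see \cite{BL}) is propagated through all $k$ levels. We replace each of these arguments. We keep two features of \cite{BCEHK}: the martingale behind the subcritical central limit theorem, and the reduction of the critical regime to \cite{FN} by a Green function comparison. The observation that the eigenvalue increment can be bounded from below without level repulsion is from the companion paper \cite{LFL}.

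\subsubsection{Characteristics and noise sensitivity}
Under a matrix Brownian motion, resolvent entries are approximate martingales along suitable characteristic curves; see \cite{vSW} and the references there. Section~\ref{sec:char} is a version of this principle in which the size of the minor plays the role of time. Chatterjee \cite{Chatterjee} used the Gaussian covariance formula to deduce noise sensitivity of the top eigenvector from the small variance of the top eigenvalue; see also \cite{BLZ,ZK}. We use that formula in the opposite direction, from eigenvectors to eigenvalues.

\subsection{Ideas of the proofs}
We evaluate the resolvent of $H^{(n)}$ at a real point $x_n$ to the right of its spectrum, where it is a positive matrix. Let $\bv=\bw_1^{(N-k)}$. For a suitable affine function $n\mapsto x_n$, the number $\langle\bv,(x_n-H^{(n)})^{-1}\bv\rangle$ is almost conserved when a row and a column are added. It is explicit for $n=N-k$, and for $n=N$ it controls the overlap of $\bv$ with $\bw_1^{(N)}$. Both the orthogonality in (i) and the alignment in (iii) come from this one estimate.

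For Gaussian matrices, the covariance of functions of the two top eigenvalues is an integral of squared overlaps. One Schur complement bounds the integrand. The comparison argument that is needed for (ii) in any case then gives the independence in (i) for all Wigner matrices.

For (iii) we bound the increment $\lambda_1^{(n)}-\lambda_1^{(n-1)}$ from below with very high probability, and from above in expectation. The upper bound comes from averaging over the deleted row. The two bounds have almost the same mean, so they determine the increment in $L^1$. Errors in $L^1$ can simply be summed over $n$, so no event has to be propagated. The same two bounds also control the top spectral gap.

\subsection{Organization of the paper}
Section~\ref{sec:main} states the theorems and the results that we quote. Section~\ref{sec:super} reduces the supercritical and critical regimes to three propositions, which are proved in Sections~\ref{sec:char}--\ref{sec:GFT}. Section~\ref{sec:sub} treats the subcritical regime. Appendix~\ref{app:GUE} computes the constants in the GUE limit.

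\subsection*{Notations}
All statements are for large $N$. We write $f\lesssim g$ if $f\le Cg$ with $C$ independent of $N$, and $f\sim g$ if $f\lesssim g\lesssim f$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\be_b$ is the $b$-th coordinate vector. Smaller vectors and matrices are padded with zeros when necessary.

An event holds \emph{with very high probability} (w.v.h.p.) if its complement has probability $\cO(N^{-D})$ for every $D$. We write $Z\prec Z'$ or $Z=\cO_\prec(Z')$ if $|Z|\le N^\tau Z'$ w.v.h.p.\ for every $\tau>0$, uniformly in all parameters that are not fixed. The same notation is used for deterministic quantities. Whenever we take the expectation of a bound that holds w.v.h.p., the variables involved have second moments bounded by a power of $N$, so the exceptional event is negligible.

\section{Main results}\label{sec:main}

Let $H=(h_{ab})_{a,b=1}^N$ be real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$).

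\begin{assumption}\label{ass}
The entries $h_{ab}$, $a\ge b$, are independent. The law of $\sqrt N h_{ab}$ is that of a fixed variable $\chi_{\rm d}$ if $a=b$ and of a fixed variable $\chi_{\rm od}$ if $a>b$. These two variables have mean zero and finite moments of all orders, with $\E|\chi_{\rm od}|^2=1$ and $1\le\E\chi_{\rm d}^2\le2$. If $\beta=2$, then $\E\chi_{\rm od}^2=0$.
\end{assumption}

This assumption is in force throughout. In \cite{BCEHK} one has $\E\chi_{\rm d}^2=1$; our wider range includes GOE. The letter $W$ denotes the GOE or GUE matrix in the symmetry class of $H$, for which $\E\chi_{\rm d}^2=2/\beta$.

Let $H^{(n)}$ be the upper left $n\times n$ corner of $H$ and $\cF_n$ the $\sigma$-algebra it generates. (Reversing the coordinates gives the lower right corners used in \cite{BCEHK}.) Its eigenvalues are $\lambda_1^{(n)}\ge\dots\ge\lambda_n^{(n)}$. The corresponding orthonormal eigenvectors $\bw_i^{(n)}$ are $\cF_n$-measurable, and real if $\beta=1$. The rescaled eigenvalues are
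\[
X_i^{(n)}:=N^{1/2}n^{1/6}\big(\lambda_i^{(n)}-2\sqrt{n/N}\big).
\]

\subsection{The decorrelation transition}

\subsubsection{Supercritical regime}
Distant levels decouple at a polynomial rate.

\begin{theorem}[Supercritical regime]\label{thm:super}
There is an absolute constant $c>0$ such that the following holds uniformly in $N^{2/3}\le k\le N/2$.
\begin{itemize}
\item[(a)] \textnormal{[Eigenvalues]} For fixed $F,G\in C_c^\infty(\R)$,
\[
\Big|\Cov\Big(F\big(N^{2/3}(\lambda_1^{(N)}-2)\big),\,G\big((N-k)^{2/3}(\lambda_1^{(N-k)}-2\sqrt{1-k/N})\big)\Big)\Big|\prec\frac{N^{2/3}}k+N^{-c}.
\]
\item[(b)] \textnormal{[Eigenvectors]} We have $|\langle\bw_1^{(N)},\bw_1^{(N-k)}\rangle|^2\prec(N^{2/3}/k)^2$.
\end{itemize}
\end{theorem}

\subsubsection{Critical regime}
Fix $\alpha>0$ and let $k=\lfloor\alpha N^{2/3}\rfloor$. The joint one-point function $p_\alpha^{(N)}(x,y)$ is the density, in the sense of distributions, of $(\lambda_i^{(N)},\lambda_j^{(N-k)})$ for independent uniformly chosen indices $i,j$.

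\begin{theorem}[Critical regime]\label{thm:crit}
Let $\beta=2$, $x=2+N^{-2/3}X$ and $y=2\sqrt{1-k/N}+N^{-1/2}(N-k)^{-1/6}Y$. When tested against continuous compactly supported functions of $(X,Y)$, the function $N^{2/3}p_\alpha^{(N)}(x,y)$ converges to
\begin{equation}\label{eq:limit}
\det\begin{pmatrix}
\int_0^\infty\Ai(X+u)^2\,\dif u&\int_0^\infty\ee^{-\alpha u/2}\Ai(X+u)\Ai(Y+u)\,\dif u\\[2mm]
-\int_{-\infty}^0\ee^{\alpha u/2}\Ai(X+u)\Ai(Y+u)\,\dif u&\int_0^\infty\Ai(Y+u)^2\,\dif u
\end{pmatrix}.
\end{equation}
\end{theorem}

\subsubsection{Subcritical regime}
Nearby levels move together.

\begin{theorem}[Subcritical regime]\label{thm:sub}
Let $1\le k\le N^{2/3}$.
\begin{itemize}
\item[(a)] \textnormal{[Eigenvalues]} We have $N\E(\lambda_1^{(N)}-\lambda_1^{(N-k)})=k+\cO_\prec(kN^{-1/3})$. If $k\to\infty$ and $k\le N^{2/3-\varepsilon_0}$ for a fixed $\varepsilon_0>0$, then
\[
\frac{N(\lambda_1^{(N)}-\lambda_1^{(N-k)})-k}{\sqrt k}\Longrightarrow\mathcal N(0,2/\beta).
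\]
\item[(b)] \textnormal{[Eigenvectors]} For every fixed $\delta\in(0,2/3]$,
\[
\Prob\Big[0\le1-|\langle\bw_1^{(N)},\bw_1^{(N-k)}\rangle|\le kN^{-2/3+\delta}\Big]\ge1-N^{-\delta/3}.
\]
\end{itemize}
\end{theorem}

\begin{remark}[Comparison with \cite{BCEHK}]
Theorems~\ref{thm:super} and \ref{thm:sub} contain Theorems~2.2 and 2.4 of \cite{BCEHK}, and the formula for the mean confirms the prediction in Remark~2.5 there. We do not pursue the extensions to lower eigenvalues discussed after those theorems.

Theorem~\ref{thm:crit} is \cite[Theorem~2.3]{BCEHK} with two constants corrected. The limit is printed there with a prefactor $4$, and with $\alpha$ in place of $\alpha/2$. Both statements assert convergence to the GUE limit of \cite{FN}, in the same scaling. Appendix~\ref{app:GUE} checks that this limit is \eqref{eq:limit}.
\end{remark}

\subsection{Results used as input}
Our only input on general Wigner matrices is the following standard theorem. See \cite[Theorems~2.13, 2.15 and 2.16]{BEKYY} for \eqref{eq:LL} and \eqref{eq:deloc}, and \cite[Theorem~7.6]{EKYY} for \eqref{eq:rig}. For $z\notin[-2,2]$, let $\mathfrak m(z)$ be the solution of $\mathfrak m+1/\mathfrak m=z$ with $|\mathfrak m|<1$.

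\begin{theorem}[Local law, rigidity and delocalization]\label{thm:input}
Fix $\varepsilon>0$. Uniformly in $|z|\le10$, in the indices $a,b,i$ and in deterministic unit vectors $\bu$,
\begin{gather}
\big|(z-H)^{-1}_{ab}-\mathfrak m(z)\delta_{ab}\big|\prec
\begin{cases}
\sqrt{\frac{|\Im\mathfrak m(z)|}{N\Im z}}+\frac1{N\Im z}&\text{if }\Im z\ge N^{-1+\varepsilon},\\[1mm]
N^{-1/2}(z-2)^{-1/4}&\text{if $z$ is real and }z\ge2+N^{-2/3+\varepsilon},
\end{cases}\label{eq:LL}\\
|\lambda_1^{(N)}-2|+|\lambda_2^{(N)}-2|\prec N^{-2/3},\label{eq:rig}\\
|\langle\bu,\bw_i^{(N)}\rangle|\prec N^{-1/2}.\label{eq:deloc}
\end{gather}
These bounds depend on the entry distributions only through bounds on their moments.
\end{theorem}

The references normalize the variances in each row to sum to one. This amounts to a harmless rescaling of $H$ by $1+\cO(1/N)$. We also apply the theorem to the Wigner matrices $\sqrt{N/n}\,H^{(n)}$ with $n\ge N/2$.

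We further use the usual large deviation bounds (see \cite[Lemma~3.1]{BEKYY} and its proof). Suppose that $\sqrt N\bh$ has independent centered entries with variance one and bounded moments. Then, for a deterministic vector $\by$ and a deterministic matrix $A$,
\begin{equation}\label{eq:LDE}
\|\langle\bh,\by\rangle\|_p\le C_pN^{-1/2}\|\by\|,\qquad
\big|\langle\bh,A\bh\rangle-N^{-1}\Tr A\big|\prec N^{-1}(\Tr AA^*)^{1/2}.
\end{equation}

\section{Supercritical and critical regime: Proofs of Theorems \ref{thm:super}--\ref{thm:crit}}\label{sec:super}

\subsection{Preliminaries}
Fix an arbitrarily small $\varepsilon\in(0,1/10)$. For $N/2\le n\le N$, set
\[
m:=1-N^{-1/3+\varepsilon},\qquad x_n:=\frac1m+\frac{mn}N,\qquad R_n:=(x_n-H^{(n)})^{-1}.
\]
The distance from $x_n$ to the spectral edge of $H^{(n)}$ is
\begin{equation}\label{eq:kappa}
\kappa_n:=x_n-2\sqrt{n/N}=\frac{(1-m\sqrt{n/N})^2}m\sim\Big(N^{-1/3+\varepsilon}+\frac{N-n}N\Big)^2,
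\end{equation}
which decreases in $n$. We chose $x_n$ so that $\sqrt{N/n}\,\mathfrak m(\sqrt{N/n}\,x_n)=m$ for all $n$. Thus \eqref{eq:rig} and \eqref{eq:LL} give
\begin{equation}\label{eq:basic}
\frac{\kappa_n}2\le x_n-\lambda_1^{(n)}\le x_n-\lambda_2^{(n)}\le2\kappa_n\quad\text{w.v.h.p.},\qquad
\max_{a,b\le n}|(R_n)_{ab}-m\delta_{ab}|\prec N^{-1/3}.
\end{equation}

Next, let $A$ be a Hermitian matrix, $x$ a real number above its spectrum, and $R=(x-A)^{-1}$. Fix an index $b$. Let $\bh$ be the $b$-th column of $A$ without its diagonal entry, and let $\wR$ be the resolvent at $x$ of the minor obtained by deleting row and column $b$. The Schur complement formulas are
\begin{equation}\label{eq:schur}
\frac1{R_{bb}}=x-A_{bb}-\langle\bh,\wR\bh\rangle,\qquad
R=\wR+\frac{R\be_b\be_b^*R}{R_{bb}},\qquad
R\be_b=R_{bb}(\be_b+\wR\bh).
\end{equation}
In particular $0\le\wR\le R$. For $A=H^{(n)}$ and $b=n$ we denote the column by $\bh_n$. It is independent of $\cF_{n-1}$.

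\subsection{Proof of Theorem \ref{thm:super}}
The proof has three steps. The first will also be used in the subcritical regime.

\begin{proposition}[Step 1: An almost conserved quantity]\label{prop:char}
Let $1\le k\le N/2$, $\bv:=\bw_1^{(N-k)}$ and $\Lambda:=\min\{kN^{-2/3},N^{-\varepsilon}\}$. There is a random variable $M$ with $\E[M|\cF_{N-k}]=0$ and $\|M\|_p\le C_p\Lambda^{1/2}$ for all $p$, such that
\begin{equation}\label{eq:char}
\frac1{\langle\bv,R_N\bv\rangle}=\big(x_{N-k}-\lambda_1^{(N-k)}\big)\big(1-M+\cO_\prec(\Lambda)\big).
\end{equation}
\end{proposition}

The right side of \eqref{eq:char} is at least $\kappa_{N-k}/4$ w.v.h.p. By the spectral theorem and \eqref{eq:kappa}--\eqref{eq:basic}, w.v.h.p.
\[
|\langle\bw_1^{(N)},\bv\rangle|^2\le(x_N-\lambda_1^{(N)})\langle\bv,R_N\bv\rangle\le\frac{8\kappa_N}{\kappa_{N-k}}\lesssim N^{2\varepsilon}\Big(\frac{N^{2/3}}k\Big)^2.
\]
Since $\varepsilon$ is arbitrary, this proves part (b). Part (a) follows from the other two steps.

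\begin{proposition}[Step 2: The Gaussian case]\label{prop:gauss}
Let $H=W$ and $N^{2/3}\le k\le N/2$. Uniformly in $F,G\in C^1_c(\R)$,
\[
\big|\Cov\big(F(X_1^{(N)}),G(X_1^{(N-k)})\big)\big|\prec\|F'\|_\infty\|G'\|_\infty\frac{N^{2/3}}k.
\]
\end{proposition}

\begin{proposition}[Step 3: Comparison with the Gaussian case]\label{prop:GFT}
Fix a smooth function $\Phi:\R^d\to\R$ whose derivatives of order at most four have polynomial growth. For $1\le l\le d$, let $N/2\le n_l\le N$, and let $\varphi_l$ be a smooth real function supported in $[-N^\varepsilon,N^\varepsilon]$ with $\|\varphi_l^{(j)}\|_\infty\le N^\varepsilon$ for $0\le j\le6$. Put
\[
S_l(H):=\sum_i\varphi_l(X_i^{(n_l)}),\qquad f(H):=\Phi(S_1(H),\dots,S_d(H)).
\]
Then $|\E f(H)-\E f(W)|\le N^{-1/6+C\varepsilon}$, where $C$ depends only on $\Phi$.
\end{proposition}

Write $X=X_1^{(N)}$ and $Y=X_1^{(N-k)}$. The argument of $G$ in Theorem~\ref{thm:super} is $\sqrt{1-k/N}\,Y$. We absorb the square root into $G$, whose support and derivative remain bounded. Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. With $L:=N^{\varepsilon/7}$, put
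\[
\varphi_s(u):=\Theta(L(u-s))\,\Theta(L-u),\qquad I_s^{(n)}:=\Theta\Big(\sum_i\varphi_s(X_i^{(n)})\Big).
\]
For bounded $s$, the function $\varphi_s$ is admissible in Proposition~\ref{prop:GFT}. By \eqref{eq:rig} we have $X\le L-1$ w.v.h.p. On this event $I_s^{(N)}=0$ for $s\ge X$ and $I_s^{(N)}=1$ for $s\le X-1/L$. The same holds for $Y$ and $I_s^{(N-k)}$. Hence, w.v.h.p.,
\[
F(X)=\int F'(s)I_s^{(N)}\,\dif s+\cO(1/L),\qquad G(Y)=\int G'(s)I_s^{(N-k)}\,\dif s+\cO(1/L).
\]
Apply Proposition~\ref{prop:GFT} to $I_s^{(N)}$, to $I_{s'}^{(N-k)}$ and to their product. It follows that $\Cov(F(X),G(Y))$ changes by $\cO(N^{-\varepsilon/7}+N^{-1/6+C\varepsilon})$ when $H$ is replaced by $W$. For a small absolute $\varepsilon$ this is $\cO(N^{-c})$, and Proposition~\ref{prop:gauss} gives part (a). \qed

\subsection{Proof of Theorem \ref{thm:crit}}
Consider the positive measure
\[
\mu_N:=\E\sum_{i,j}\delta_{(X_i^{(N)},X_j^{(N-k)})}=(1-k/N)^{5/6}N^{2/3}p_\alpha^{(N)}(x,y)\,\dif X\dif Y.
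\]
For GUE it converges vaguely to the measure with density \eqref{eq:limit}; see Appendix~\ref{app:GUE}. Proposition~\ref{prop:GFT} with $\Phi(s_1,s_2)=s_1s_2$ shows that $\int\varphi_1(X)\varphi_2(Y)\,\dif\mu_N$ has the same limit for $H$ as for GUE, for all $\varphi_1,\varphi_2\in C_c^\infty(\R)$. In particular, the $\mu_N$ are uniformly bounded on compact sets. Every function in $C_c(\R^2)$ is a uniform limit of linear combinations of such products with a common compact support. The theorem follows. \qed

\section{Adding rows along a characteristic: Proof of Proposition \ref{prop:char}}\label{sec:char}

Let $g_n:=\langle\bv,R_n\bv\rangle$, so that $1/g_{N-k}=x_{N-k}-\lambda_1^{(N-k)}$. Put $\omega_n:=(N\kappa_n)^{-1}$. By \eqref{eq:kappa},
\begin{equation}\label{eq:omega}
\omega_n\le N^{-1/3},\qquad\sum_{n=N-k+1}^N\omega_n\lesssim\min\{kN^{-1/3},N^{1/3-\varepsilon}\}=N^{1/3}\Lambda.
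\end{equation}
Fix $N-k<n\le N$. The event $\Omega_n:=\{x_{n-1}-\lambda_1^{(n-1)}\ge\kappa_n/2\}$ belongs to $\cF_{n-1}$ and holds w.v.h.p. On this event define the $\cF_{n-1}$-measurable objects $\wR:=(x_n-H^{(n-1)})^{-1}$ and $\by:=\wR\bv$. Since $\wR^2\le(2/\kappa_n)R_{n-1}$,
\begin{equation}\label{eq:ward}
N^{-1}\|\by\|^2\le2\omega_ng_{n-1}.
\end{equation}

We pass from $g_{n-1}$ to $g_n$ by first moving the spectral parameter and then adding a row and a column. As $x_n-x_{n-1}=m/N$, we have $R_{n-1}-\wR=\frac mNR_{n-1}\wR$ and $\wR^2\le R_{n-1}\wR\le(1+2\omega_n)\wR^2$. Therefore
\[
\langle\bv,\wR\bv\rangle=g_{n-1}-\frac mN\|\by\|^2\big(1+\cO(\omega_n)\big).
\]
The $n$-th coordinate of $\bv$ vanishes, so \eqref{eq:schur} and \eqref{eq:basic} give
\[
g_n=\langle\bv,\wR\bv\rangle+(R_n)_{nn}|\langle\bh_n,\by\rangle|^2=\langle\bv,\wR\bv\rangle+\big(m+\cO_\prec(N^{-1/3})\big)|\langle\bh_n,\by\rangle|^2.
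\]
The leading parts of these two changes cancel in conditional expectation. In other words,
\[
M_n:=\mathbf 1_{\Omega_n}\frac m{g_{n-1}}\Big(|\langle\bh_n,\by\rangle|^2-\frac{\|\by\|^2}N\Big)
\]
is a martingale difference. By \eqref{eq:LDE} and \eqref{eq:ward}, we have $\|M_n\|_p\le C_p\omega_n$ and
\[
g_n/g_{n-1}=1+M_n+\cO_\prec(N^{-1/3}\omega_n).
\]
Take logarithms, use $M_n^2\prec N^{-1/3}\omega_n$, and sum over $n$. With $M:=\sum_nM_n$, \eqref{eq:omega} yields
\[
\log(g_N/g_{N-k})=M+\cO_\prec(\Lambda).
\]
Burkholder's inequality gives $\|M\|_p^2\lesssim\sum_n\|M_n\|_p^2\lesssim\Lambda$ for each $p\ge2$. In particular $M^2\prec\Lambda\le N^{-\varepsilon}$. Exponentiating, we get $g_{N-k}/g_N=1-M+\cO_\prec(\Lambda)$, which is \eqref{eq:char}. \qed

\section{Gaussian covariance: Proof of Proposition \ref{prop:gauss}}\label{sec:gauss}

We recall the Gaussian covariance formula (see \cite{BGH,Chatterjee}). If $Z,Z'$ are independent standard Gaussian vectors in a Euclidean space and $f,g$ are Lipschitz functions, then
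\[
\Cov(f(Z),g(Z))=\int_0^1\E\big\langle\nabla f\big(rZ+\sqrt{1-r^2}Z'\big),\nabla g(Z)\big\rangle\,\dif r.
\]
The matrix $\sqrt{\beta N/2}\,W$ is a standard Gaussian vector for the inner product $\Tr AB$. The gradient of a simple eigenvalue is the projection onto its eigenvector. Let $W'$ be an independent copy of $W$, and let $\bu_r$ be the top eigenvector of $W_r:=rW+\sqrt{1-r^2}W'$. With $\bv$ the top eigenvector of $W^{(N-k)}$, we obtain
\begin{equation}\label{eq:cov}
\big|\Cov\big(F(X_1^{(N)}),G(X_1^{(N-k)})\big)\big|\le2\|F'\|_\infty\|G'\|_\infty N^{1/3}\int_0^1\E|\langle\bu_r,\bv\rangle|^2\,\dif r.
\end{equation}
We claim that, uniformly in $r\in[0,1]$,
\begin{equation}\label{eq:gaussov}
|\langle\bu_r,\bv\rangle|^2\prec\frac{N^{-2/3}}{(1-q)^2},\qquad q:=r\sqrt{1-k/N}.
\end{equation}
Since $\int_0^1(1-q)^{-2}\dif r=(1-\sqrt{1-k/N})^{-1}\le2N/k$, the proposition follows from \eqref{eq:cov} and \eqref{eq:gaussov}.

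To prove the claim, set
\[
R:=(x_N-W_r)^{-1},\qquad\Sigma:=(1-r^2)I_{N-k}\oplus I_k,\qquad s:=N^{-1}\Tr\Sigma=1-q^2.
\]
Note that $s\ge k/N\ge N^{-1/3}$. Since $W_r$ has the law of $W$, \eqref{eq:basic} gives
\begin{equation}\label{eq:traces}
\frac{\Tr\Sigma R}N=sm+\cO_\prec(sN^{-1/3}),\qquad
\frac{\Tr(\Sigma R)^2}{N^2}\prec\frac sN+s^2N^{-2/3}\le2s^2N^{-2/3}.
\end{equation}

Now condition on $W^{(N-k)}$, and conjugate both $W$ and $W'$ by $U\oplus I_k$, where $U$ diagonalizes $W^{(N-k)}$. This preserves the joint law of $W'$ and the entries of $W$ outside the corner. It also preserves the traces in \eqref{eq:traces}, because $U\oplus I_k$ commutes with $\Sigma$. In the new basis $\bv=\be_1$, and
\[
(W_r)_{11}=r\lambda_1^{(N-k)}+\sqrt{1-r^2}\,W'_{11}=2q+\cO_\prec\big(N^{-2/3}+\sqrt{s/N}\big)=2q+\cO_\prec(sN^{-1/3}).
\]
The rest $\bh$ of the first column of $W_r$ has independent centered Gaussian entries with variances $\Sigma_{bb}/N$. It is conditionally independent of the resolvent $\wR$ of the complementary minor. W.v.h.p.\ we have $0\le\wR\le R$, so the trace and the Hilbert--Schmidt norm of $\Sigma^{1/2}\wR\Sigma^{1/2}$ are at most those of $\Sigma^{1/2}R\Sigma^{1/2}$. By \eqref{eq:LDE} and \eqref{eq:traces}, $\langle\bh,\wR\bh\rangle\le sm+\cO_\prec(sN^{-1/3})$.

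As $x_N\ge2$, the first identity in \eqref{eq:schur} now gives
\[
\frac1{\langle\bv,R\bv\rangle}\ge2-2q-sm-\cO_\prec(sN^{-1/3})=(1-q)^2+sN^{-1/3+\varepsilon}-\cO_\prec(sN^{-1/3}).
\]
The right side is at least $(1-q)^2$ w.v.h.p. Also $|\langle\bu_r,\bv\rangle|^2\le2\kappa_N\langle\bv,R\bv\rangle$ w.v.h.p., by the spectral theorem and \eqref{eq:basic}. Since $\kappa_N\sim N^{-2/3+2\varepsilon}$ and $\varepsilon$ is arbitrary, \eqref{eq:gaussov} follows. \qed

\section{Green function comparison: Proof of Proposition \ref{prop:GFT}}\label{sec:GFT}

This step is a version of the edge comparison of \cite{EYY}. We use the interpolation from \cite{KY}. As in \cite{BCEHK}, the third-order term is controlled by summing over the entries before estimating it. The following deterministic lemma shows that, to leading order, a third derivative is a multiple of the first. We write $\partial_V$ for the derivative in the direction $V$.

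\begin{lemma}[Derivatives of an edge statistic]\label{lem:der}
Let $n=n_l$ and $\varphi=\varphi_l$ be as in Proposition~\ref{prop:GFT}. For a Hermitian $n\times n$ matrix $A$, put
\[
S(A):=\Tr\varphi\big(n^{2/3}(A-2)\big),\qquad R(\zeta):=(2+n^{-2/3}\zeta-A)^{-1}.
\]
Let $V$ be Hermitian and zero outside the positions $(a,b)$ and $(b,a)$, with $|V_{ab}|\le1$, and let $1\le j\le4$. Then $|\partial_V^jS|\le N^C$. If moreover
\begin{equation}\label{eq:regular}
\text{all entries of $R(u+\ii)-I$ are bounded by $N^{-1/3+2\varepsilon}$ for all $|u|\le N^\varepsilon$,}
\end{equation}
then, with an absolute constant $C$,
\[
|S|\le N^{C\varepsilon},\qquad|\partial_V^jS|\le N^{-1/3+C\varepsilon},\qquad\big|\partial_V^3S-6|V_{ab}|^2\partial_VS\big|\le N^{-2/3+C\varepsilon},
\]
and at most $N^{C\varepsilon}$ eigenvalues of $n^{2/3}(A-2)$ lie in $[-N^\varepsilon,N^\varepsilon]$.
\end{lemma}

\begin{proof}
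Let $\vartheta$ be a smooth cutoff supported in $[-1,1]$ and equal to $1$ near $0$. With $\zeta=u+\ii v$, define the complex measure
\[
\nu(\dif\zeta):=-\frac1\pi\,\partial_{\bar\zeta}\Big[\vartheta(v)\sum_{p=0}^4\varphi^{(p+1)}(u)\frac{(\ii v)^p}{p!}\Big]\dif u\,\dif v.
\]
It has total mass zero, and its density is $\cO(N^\varepsilon v^4)$, so $\int v^{-4}\,\dif|\nu|\lesssim N^{2\varepsilon}$. The Helffer--Sj\"ostrand formula states that $\varphi'(t)=\int(\zeta-t)^{-1}\nu(\dif\zeta)$. Hence $\partial_VS=\int\Tr(RV)\,\dif\nu$, and $\partial_VR=RVR$ gives
\begin{equation}\label{eq:der}
\partial_V^jS=(j-1)!\int\Tr\big(R(\zeta)V\big)^j\,\nu(\dif\zeta).
\end{equation}
The bound $N^C$ follows from $\|R(\zeta)\|\le n^{2/3}/|v|$.

Now assume \eqref{eq:regular}. For real $t$ and $0<v\le1$ we have
\[
\Big|\frac1{t+\ii v}-\frac1{t+\ii}\Big|\le\frac1v\Big|\Im\frac1{t+\ii}\Big|.
\]
By the spectral theorem and the Schwarz inequality, every entry of $R(u+\ii v)-R(u+\ii)$ is therefore bounded by $v^{-1}\max_c|\Im R_{cc}(u+\ii)|$. Taking adjoints for $v<0$, we see that the entries of $\mathcal E:=R(\zeta)-I$ are bounded by $2N^{-1/3+2\varepsilon}/|v|$ on the support of $\nu$. Thus
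\[
\Tr(RV)^j=\Tr V^j+j\Tr\mathcal EV^j+\cO(N^{-2/3+4\varepsilon}v^{-4}).
\]
The first term integrates to zero in \eqref{eq:der}, so
\[
\partial_V^jS=j!\int\Tr(\mathcal EV^j)\,\dif\nu+\cO(N^{-2/3+6\varepsilon}).
\]
Both derivative bounds follow, the second because $V^3=|V_{ab}|^2V$.

Finally, the number of eigenvalues of $n^{2/3}(A-2)$ in $[u-1,u+1]$ is at most $2n^{-2/3}|\Im\Tr R(u+\ii)|\le2N^{2\varepsilon}$. This gives the eigenvalue count and the bound on $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GFT}]
For $t\in[0,1]$, let $H^t$ be the Wigner matrix whose entries are drawn independently from the law of $h_{ab}$ with probability $t$, and from the law of $W_{ab}$ otherwise. It satisfies Assumption~\ref{ass} uniformly in $t$. Differentiating the product measure gives
\begin{equation}\label{eq:interp}
\frac{\dif}{\dif t}\E f(H^t)=\sum_{a\ge b}\E\big[f(B+V)-f(B+V')\big].
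\end{equation}
In the summand with index $(a,b)$, the matrix $B$ is $H^t$ with the entries $(a,b)$ and $(b,a)$ set to zero. The matrices $V$ and $V'$ carry fresh independent copies of these entries of $H$ and $W$, respectively, and vanish elsewhere.

By \eqref{eq:LL}, the bound $|\mathfrak m(z)-1|\lesssim|z-2|^{1/2}$ and a union bound over a fine grid in $u$, the matrices $\sqrt{N/n_l}\,(H^t)^{(n_l)}$ satisfy \eqref{eq:regular} w.v.h.p., even with $N^{-1/3+\varepsilon}$ in place of $N^{-1/3+2\varepsilon}$. By a Neumann series, \eqref{eq:regular} then survives any change of size $\cO(N^{-2/5})$ in one symmetric pair of entries. All entries of $H^t$, $V$ and $V'$ are at most $N^{-2/5}$ w.v.h.p.

Consider $f$ as a function of the real and imaginary parts of the $(a,b)$ entry, on the set where this entry is at most $N^{-2/5}$. By Lemma~\ref{lem:der} and the chain rule, its derivatives of orders one to four are $\cO(N^{-1/3+C\varepsilon})$ w.v.h.p.; mixed derivatives are obtained by polarization. They are always bounded by $N^C$, so exceptional events are negligible.

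We expand \eqref{eq:interp} around $B$. For $a=b$, the terms of order at most one cancel in expectation, and the remainder is $\cO(N^{-1}N^{-1/3+C\varepsilon})$. For $a>b$, the terms of order at most two cancel, the third-order term in $V'$ has mean zero, and the remainder is $\cO(N^{-2}N^{-1/3+C\varepsilon})$. Replacing $B$ by $H^t$ in the third-order term in $V$ causes an error of this same size. Hence
\[
\frac{\dif}{\dif t}\E f(H^t)=\frac16\sum_{a>b}\E\,\partial_V^3f(H^t)+\cO(N^{-1/3+C\varepsilon}).
\]
In the chain rule for $\partial_V^3f$, each term with two or more differentiated factors $S_l$ is $\cO(|V_{ab}|^3N^{-2/3+C\varepsilon})$. To the other terms we apply the third-derivative bound of Lemma~\ref{lem:der}. We get, w.v.h.p.,
\[
\frac16\partial_V^3f=|V_{ab}|^2\sum_l\frac N{n_l}\,(\partial_l\Phi)\,2\Re\big[V_{ab}(\nabla S_l)_{ba}\big]+\cO\big(|V_{ab}|^3N^{-2/3+C\varepsilon}\big).
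\]
The errors add up to $\cO(N^2N^{-3/2}N^{-2/3+C\varepsilon})=\cO(N^{-1/6+C\varepsilon})$. The matrix $V$ is independent of $H^t$, and $\E[|V_{ab}|^2V_{ab}]=\cO(N^{-3/2})$ is the same for all $a>b$. Therefore
\begin{equation}\label{eq:GFTlast}
\Big|\frac{\dif}{\dif t}\E f(H^t)\Big|\le N^{-3/2+C\varepsilon}\sum_l\E\Big|\sum_{a>b}(\nabla S_l)_{ba}\Big|+N^{-1/6+C\varepsilon}.
\end{equation}
In terms of the eigenvalues and eigenvectors of $(H^t)^{(n_l)}$,
\[
\nabla S_l=N^{1/2}n_l^{1/6}\sum_i\varphi_l'(X_i)\,\bw_i\bw_i^*,
\]
and w.v.h.p.\ at most $N^{C\varepsilon}$ terms are nonzero. By \eqref{eq:deloc}, $|\bw_i(a)|\prec N^{-1/2}$ and $|\sum_{b<a}\bw_i(b)|\prec1$. So the sum over $a>b$ in \eqref{eq:GFTlast} is $\cO_\prec(N^{7/6+C\varepsilon})$, and its contribution is $\cO(N^{-1/3+C\varepsilon})$. Integrating over $t$ completes the proof.
\end{proof}

\section{Subcritical regime: Proof of Theorem \ref{thm:sub}}\label{sec:sub}

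Put $\Delta_n:=\lambda_1^{(n)}-\lambda_1^{(n-1)}\ge0$ and $\xi_i^{(n)}:=|\langle\bh_n,\bw_i^{(n-1)}\rangle|^2$. By \eqref{eq:LDE}, $\|\xi_i^{(n)}\|_p\le C_p/N$. Moreover,
\begin{equation}\label{eq:moments}
N\,\E[\xi_i^{(n)}|\cF_{n-1}]=1,\qquad N^2\,\E[\xi_i^{(n)}\xi_j^{(n)}|\cF_{n-1}]=1+\frac2\beta\delta_{ij}+\cO_\prec(N^{-1}).
\end{equation}
Indeed, expanding in the entries of $\bh_n$ shows that the error term equals $\E|\chi_{\rm od}|^4-1-2/\beta$ times $\sum_b|\bw_i^{(n-1)}(b)|^2|\bw_j^{(n-1)}(b)|^2$, and \eqref{eq:deloc} applies.

\begin{proposition}[One-step increment and top gap]\label{prop:step}
Uniformly in $N-N^{2/3}\le n\le N$,
\begin{equation}\label{eq:step}
\E\big|\Delta_n-\xi_1^{(n)}\big|\prec N^{-4/3}.
\end{equation}
In addition,
\begin{equation}\label{eq:gap}
\E\frac1{\lambda_1^{(N)}-\lambda_2^{(N)}+N^{-1}}\prec N^{2/3}.
\end{equation}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:step}}
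Abbreviate $x=x_n$, $R=R_n$, $\lambda=\lambda_1^{(n)}$, $\bw=\bw_1^{(n)}$, $\lambda_i'=\lambda_i^{(n-1)}$ and $\xi_i=\xi_i^{(n)}$.

\subsubsection{Step 1: Upper bound in expectation}
Let $\lambda_{[b]}$ be the top eigenvalue of $H^{(n)}$ with row and column $b$ deleted. Evaluating the second identity of \eqref{eq:schur} as a quadratic form at $\bw$ gives
\[
\frac1{x-\lambda}\le\frac1{x-\lambda_{[b]}}+\frac{|\bw(b)|^2}{R_{bb}(x-\lambda)^2},
\qquad\text{that is,}\qquad
\lambda-\lambda_{[b]}\le\frac{|\bw(b)|^2}{R_{bb}}\Big(1+\frac{\lambda-\lambda_{[b]}}{x-\lambda}\Big).
\]
By \eqref{eq:basic} and \eqref{eq:deloc}, $R_{bb}=1+\cO_\prec(N^{-1/3+\varepsilon})$ and $|\bw(b)|^2/(x-\lambda)\prec N^{-1/3}$. So the last term can be absorbed into the left side. As $\varepsilon$ is arbitrary,
\[
\lambda-\lambda_{[b]}\le|\bw(b)|^2+\cO_\prec(N^{-4/3}).
\]
Taking $b=n$ shows that $\Delta_n\prec1/N$. Next, every $\lambda_{[b]}$ has the law of $\lambda_1^{(n-1)}$, and $\sum_b|\bw(b)|^2=1$. Averaging over $b$ therefore gives
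\begin{equation}\label{eq:upper}
\E\Delta_n\le\frac1n+\cO_\prec(N^{-4/3})=\E\xi_1+\cO_\prec(N^{-4/3}).
\end{equation}

\subsubsection{Step 2: Lower bound with very high probability}
Let $y:=\lambda+N^{-2}$, so that $\lambda<y<x$ w.v.h.p. The first identity of \eqref{eq:schur}, at the points $x$ and $y$, gives
\[
x-h_{nn}-\sum_i\frac{\xi_i}{x-\lambda_i'}=\frac1{R_{nn}},\qquad y-h_{nn}-\sum_i\frac{\xi_i}{y-\lambda_i'}>0.
\]
Put $q_i:=\xi_i/(y-\lambda_i')$. Subtracting, we find $\sum_i\big(q_i-\xi_i/(x-\lambda_i')\big)\le1/R_{nn}$. All summands are nonnegative, so we may keep only the first two. Since $\xi_i/(x-\lambda_i')\prec N^{-1/3}$ and $\varepsilon$ is arbitrary, we get
\[
q_1+q_2\le1+\cO_\prec(N^{-1/3}).
\]
The inequality $(y-\lambda_1')(1-q_1)^2\ge0$ says that $y-\lambda_1'\ge\xi_1(2-q_1)$. As $y-\lambda_1'=\Delta_n+N^{-2}$, it follows that
\begin{equation}\label{eq:lower}
\Delta_n-\xi_1\ge\xi_1q_2-\cO_\prec(N^{-4/3}).
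\end{equation}

\subsubsection{Step 3: Matching the two bounds}
Since $\xi_1q_2\ge0$, \eqref{eq:lower} shows that the negative part of $\Delta_n-\xi_1$ is $\cO_\prec(N^{-4/3})$. Together with the bound \eqref{eq:upper} on its mean, this proves \eqref{eq:step}.

Taking expectations in \eqref{eq:lower} also gives $\E\xi_1q_2\prec N^{-4/3}$; here $q_2\le N^2\xi_2$ controls the exceptional event. Since $\Delta_n\prec1/N$, we have $y-\lambda_2'\prec\lambda_1'-\lambda_2'+N^{-1}$, and hence
\[
\E\frac{\xi_1\xi_2}{\lambda_1'-\lambda_2'+N^{-1}}\prec N^{-4/3}.
\]
The denominator is $\cF_{n-1}$-measurable, and $\E[\xi_1\xi_2|\cF_{n-1}]\ge N^{-2}/2$ w.v.h.p.\ by \eqref{eq:moments}. With $n=N$ we obtain the bound \eqref{eq:gap} for the gap of $H^{(N-1)}$. This matrix is $\sqrt{1-1/N}$ times a Wigner matrix of size $N-1$. Replacing $N$ by $N+1$ proves \eqref{eq:gap}. \qed

\subsection{Proof of Theorem \ref{thm:sub} (a)}
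Let $Y_n:=N\xi_1^{(n)}-1$. Summing \eqref{eq:step} over $n$ gives
\[
\E\Big|N(\lambda_1^{(N)}-\lambda_1^{(N-k)})-k-\sum_{n=N-k+1}^NY_n\Big|\prec kN^{-1/3}.
\]
The $Y_n$ are martingale differences, so the formula for the mean follows.

If $k\le N^{2/3-\varepsilon_0}$, the left side is $o(\sqrt k)$. By \eqref{eq:moments}, $k^{-1}\sum_n\E[Y_n^2|\cF_{n-1}]\to2/\beta$ in probability. If also $k\to\infty$, the Lyapunov condition holds, since $k^{-2}\sum_n\E Y_n^4\lesssim1/k$. Under these two conditions the martingale central limit theorem \cite[Corollary~3.1]{HH} gives $k^{-1/2}\sum_nY_n\Rightarrow\mathcal N(0,2/\beta)$. \qed

\subsection{Proof of Theorem \ref{thm:sub} (b)}
We omit the superscript $(N)$. Put $\bv:=\bw_1^{(N-k)}$, $g:=\langle\bv,R_N\bv\rangle$ and $Q:=1-|\langle\bw_1,\bv\rangle|^2$. The spectral theorem, the bound $1/g\ge x_N-\lambda_1$ and \eqref{eq:basic} give, w.v.h.p.,
\[
\frac1g-(x_N-\lambda_1)=\frac1g\sum_{i\ge2}\frac{\lambda_1-\lambda_i}{x_N-\lambda_i}|\langle\bw_i,\bv\rangle|^2\ge\frac{x_N-\lambda_1}{x_N-\lambda_2}(\lambda_1-\lambda_2)Q\ge\frac14(\lambda_1-\lambda_2)Q.
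\]
We have $x_{N-k}=x_N-mk/N$ and $\kappa_{N-k}\lesssim N^{-2/3+2\varepsilon}$. So, by Proposition~\ref{prop:char}, the left side equals
\[
\Big(\lambda_1-\lambda_1^{(N-k)}-\frac{mk}N\Big)-\big(x_{N-k}-\lambda_1^{(N-k)}\big)M+\cO_\prec(kN^{-4/3+2\varepsilon}).
\]
The first term has expectation $\cO_\prec(kN^{-4/3+\varepsilon})$ by part (a). The second has expectation zero, since $\E[M|\cF_{N-k}]=0$. As $\varepsilon$ is arbitrary,
\[
\E\big[(\lambda_1-\lambda_2)Q\big]\prec kN^{-4/3}.
\]
Applying Markov's inequality to this bound and to \eqref{eq:gap}, we conclude that
\[
\Prob\big[Q>kN^{-2/3+\delta}\big]\le\Prob\big[\lambda_1-\lambda_2<N^{-2/3-\delta/2}\big]+\Prob\big[(\lambda_1-\lambda_2)Q>kN^{-4/3+\delta/2}\big]\prec N^{-\delta/2}.
\]
Since $0\le1-|\langle\bw_1,\bv\rangle|\le Q$, the proof is complete. \qed

\appendix

\section{The GUE limit: Verification of (\ref{eq:limit})}\label{app:GUE}

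This limit is due to Forrester and Nagao \cite{FN}. We repeat the computation only to fix the constants. Let $n=N-k$. Let $\psi_j$ be the orthonormal Hermite functions for the weight $\ee^{-s^2}$, and $K_n(s):=\sum_{j<n}\psi_j(s)^2$. By the determinantal formula in \cite[Section~4.2]{FN}, the joint intensity of an eigenvalue $s$ of $\sqrt{N/2}\,W$ and an eigenvalue $t$ of $\sqrt{N/2}\,W^{(n)}$ is
\begin{equation}\label{eq:finite}
K_N(s)K_n(t)+\Big(\sum_{l=1}^nc_l\,\psi_{N-l}(s)\psi_{n-l}(t)\Big)\Big(\sum_{l\le0}c_l^{-1}\psi_{N-l}(s)\psi_{n-l}(t)\Big),
\end{equation}
where $c_l:=\prod_{j=n+1}^N(1-l/j)^{1/2}$. Our scaling is $s=\sqrt{2N}+2^{-1/2}N^{-1/6}X$ and $t=\sqrt{2n}+2^{-1/2}n^{-1/6}Y$, with Jacobian $\frac12(Nn)^{-1/6}$.

We use three classical facts; see \cite[Sections~8.22 and 8.91]{Szego} and \cite[Section~3.7]{AGZ}. The first is $\|\psi_j\|_\infty\lesssim(j+1)^{-1/12}$. The other two are the locally uniform limits
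\[
2^{-1/4}N^{1/12}\psi_N(s)\to\Ai(X),\qquad2^{-1/2}N^{-1/6}K_N(s)\to\int_0^\infty\Ai(X+u)^2\,\dif u.
\]
For $l=\lfloor uN^{1/3}\rfloor$ with $u$ fixed, we have $\log c_l=-kl/(2N)+o(1)\to-\alpha u/2$ and
\[
2^{-1/2}N^{1/6}\psi_{N-l}(s)\psi_{n-l}(t)\to\Ai(X+u)\Ai(Y+u).
\]
Moreover, $c_l\le\ee^{-kl/(2N)}$ for $1\le l\le n$, and $c_l^{-1}\le(1+k|l|/(4N))^{-2}$ for $l\le0$. So the terms with $l>n/2$ are negligible, and dominated convergence applies to the others. After multiplication by $2^{-1/2}N^{-1/6}$, the two sums in \eqref{eq:finite} stay bounded and converge to the two off-diagonal integrals in \eqref{eq:limit}. Hence, for GUE, the density of $\mu_N$ is locally bounded uniformly in $N$ and converges pointwise to \eqref{eq:limit}. This gives the vague convergence used in Section~\ref{sec:super}.

\end{document}
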